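\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{\mathbb{Z}} \def\R{\mathbb{R}} \def\X{\mathbb{X}} \def\M{\mathcal{M}} \def\p{\partial}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{crossing}{Crossing Theorem}
\newtheorem*{dichotomy}{Dichotomy Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{A short proof of the dichotomy theorem for minimizers of monotone recurrence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalized Frenkel-Kontorova models describe one-dimensional crystals with attracting interactions of finite range. Unlike nearest neighbor models, they can have global minimizers that are not Birkhoff. Mramor and Rink proved, under a strong twist condition, that every such minimizer oscillates with exponentially growing amplitude.

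We give a short, self-contained proof of this dichotomy, with the same hypotheses and a better constant. The main step is to multiply two energy inequalities, one for the positive part and one for the negative part of the difference of two minimizers.
\end{abstract}

\section{Introduction}

A generalized Frenkel-Kontorova crystal is a chain of particles in a periodic potential $V$, each of which is attracted by its $r$ closest neighbors on either side. For linear forces with spring constants $\sigma_j>0$, the rest positions $x_i\in\R$ satisfy
$$\sum_{j=1}^r \sigma_j(x_{i-j}-2x_i+x_{i+j})=V'(x_i),\qquad i\in\Z.$$
An equilibrium is a global minimizer if its energy cannot be lowered by moving finitely many particles.

For $r=1$ the global minimizers were described by Aubry and Le Daeron \cite{ALD}, and Mather \cite{Mather} obtained parallel results for twist maps. In that case every global minimizer is Birkhoff: it does not cross its integer translates. Recurrence relations of longer range were studied by Angenent \cite{Angenent}. Birkhoff minimizers of all rotation numbers still exist for $r>1$, see \cite{KLR}, but there can be other minimizers as well. Mramor and Rink \cite{MR} showed that all of these oscillate and grow exponentially. Our purpose is to simplify the proof of their theorem.

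\subsection{Discussion: earlier work and what is new}

The only earlier proof that we know is that of \cite{MR}. It compares the crossing energy of two minimizers on a segment with boundary energies, and converts the latter into crossing terms by a series of local estimates. From this it derives a uniform bound on the length of finite domains of crossing (Theorem A there) and, by two inductive constructions, exponential growth on infinite ones (Theorem B there). It then builds a rotation number for ``almost Birkhoff'' minimizers and treats rational and irrational rotation numbers separately.

We keep the starting point of \cite{MR}, the comparison of crossing energy with boundary energy, which is a quantitative form of the minimum-maximum argument of \cite{ALD}. The new observation is that the boundary energies need not be estimated one at a time. There is one for each sign, and their \emph{product} equals a product of two local crossing energies; this is the identity (\ref{product}). As a result, all pairs of minimizers are classified by whether a single series converges. The conversion estimates, Theorem A, the inductive constructions, almost Birkhoff minimizers and rotation numbers all drop out. Theorem A and the ordering results in the appendix of \cite{MR} are not reproved here.

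The remaining ingredients are known, and we include their proofs. Lemma \ref{periodic} is classical, see \cite{KLR} and \cite[\S4]{ghost}. Lemma \ref{harnack} is a variant of \cite[Lemmas 2.3 and 2.14]{MR}, and the proof of Lemma \ref{minmax}(ii) is the usual argument for asymptotic minimizers, as in \cite[Lemma A.2]{MR}. The final comparison with a periodic minimizer is borrowed from the case $r=1$, see Bangert \cite[\S3]{Bangert}. Deducing exponential growth when boundary terms control a bulk term is the familiar Saint-Venant argument. Multiplying estimates for a positive and a negative part is in the spirit of Alt, Caffarelli and Friedman \cite{ACF}.

\subsection{Setting}

We work under the hypotheses of \cite[Definition 1.1 and Remark 1.2]{MR}. Fix an integer $r\ge1$ and constants $K,\lambda>0$.

\begin{definition}
The \emph{local energies} are $S_i(x):=\sum_{j=1}^r f_j(x_i,x_{i+j})$ for $x\in\R^\Z$, where each $f_j\in C^2(\R^2)$ has the following properties:
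\begin{enumerate}
\item periodicity: $f_j(\nu+1,\mu+1)=f_j(\nu,\mu)$;
\item all second derivatives of $f_j$ are at most $K/r$ in absolute value;
\item coercivity: $f_j(\nu,\mu)\to\infty$ as $|\nu-\mu|\to\infty$;
\item strong twist: $\p_1\p_2f_j\le-\lambda$.
\end{enumerate}
\end{definition}

Write $i\sim j$ if $0<|i-j|\le r$, and call such a pair a \emph{bond}. Integrating $\p_1\p_2f_j$ over a rectangle gives
\begin{equation}\label{rectangle}
f_j(\nu',\mu)+f_j(\nu,\mu')-f_j(\nu,\mu)-f_j(\nu',\mu')=\gamma\,(\nu'-\nu)(\mu'-\mu)
\end{equation}
for some $\gamma\in[\lambda,K/r]$ depending on $j$ and the rectangle. Throughout,
$$\kappa:=K/\lambda,\qquad m:=\lceil4\kappa^2\rceil,\qquad d:=m+2r.$$

\begin{definition}
For finitely supported $v$, put
$$\Delta(x,v):=\sum_{i\in\Z}\big(S_i(x+v)-S_i(x)\big).$$
We call $x$ a \emph{global minimizer}, and write $x\in\M$, if $\Delta(x,v)\ge0$ for all such $v$.
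\end{definition}

Every $x\in\M$ solves the recurrence relation
\begin{equation}\label{rr}
\sum_{j=1}^r\big(\p_1f_j(x_i,x_{i+j})+\p_2f_j(x_{i-j},x_i)\big)=0,\qquad i\in\Z.
\end{equation}
The set $\M$ is invariant under the translations $(\tau_{k,l}x)_i:=x_{i-k}+l$, where $k,l\in\Z$.

By the \emph{ends} of $\Z$ we mean $+\infty$ and $-\infty$. A property holds \emph{near} an end if it holds on some half-line running to that end.

\begin{definition}
Let $x,y\in\R^\Z$ and $u:=y-x$. The pair $x,y$ is
\begin{itemize}
\item \emph{ordered}, if $u\ge0$ on all of $\Z$ or $u\le0$ on all of $\Z$;
\item \emph{transversal}, if there is a $\delta>0$ such that $u\ge\delta$ near one end and $u\le-\delta$ near the other;
\item \emph{wild}, if there is an end at which $\limsup u_i=+\infty$ and $\liminf u_i=-\infty$, and there are strictly monotone sequences $k_n,l_n$ tending to that end such that, for all $n\ge0$,
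$$|k_{n+1}-k_n|\le d,\quad |l_n-k_n|\le r,\quad u_{k_n}>0>u_{l_n},\quad |u_{k_n}u_{l_n}|\ge2^n.$$
\end{itemize}
A sequence $x$ is \emph{Birkhoff} if the pair $x,\tau_{k,l}x$ is ordered for all $k,l\in\Z$.
\end{definition}

\begin{remark}
All three types occur in the linear model of \cite[\S1.2]{MR}. For $r=2$, $f_1=\frac12(\nu-\mu)^2$ and $f_2=(\nu-\mu)^2$, relation (\ref{rr}) becomes
$$2x_{i-2}+x_{i-1}-6x_i+x_{i+1}+2x_{i+2}=0,$$
and by convexity all its solutions lie in $\M$. Paired with $x=0$, the solutions $y_i=1$, $y_i=i$ and $y_i=(-2)^i$ are ordered, transversal and wild, respectively.
\end{remark}

\subsection{Existence of periodic minimizers}

From classical Aubry-Mather theory we need just one fact.

\begin{lemma}\label{periodic}
For all integers $p\ge1$ and $q$ there is a $z\in\M$ with $z_{i+p}=z_i+q$ for all $i$.
\end{lemma}

\begin{proof}
For $n\ge1$, the function $W_n:=\sum_{i=1}^{np}S_i$ attains a minimum on $\X_n:=\{x\mid\tau_{p,q}^nx=x\}$, by periodicity and coercivity. By (\ref{rectangle}),
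$$W_n(\max\{x,y\})+W_n(\min\{x,y\})\le W_n(x)+W_n(y),$$
so the maximum of two minimizers of $W_n$ is again one. Hence, if $x$ minimizes $W_n$, then so does $\max_{0\le k<n}\tau_{p,q}^kx$, which lies in $\X_1$. Since $W_n=nW_1$ on $\X_1$, a minimizer $z$ of $W_1$ on $\X_1$ therefore minimizes $W_n$ on $\X_n$ for every $n$. Given a finitely supported $v$, take $n$ large and let $\bar v$ be its $np$-periodic repetition. Then $\Delta(z,v)=W_n(z+\bar v)-W_n(z)\ge0$.
\end{proof}

\subsection{Outline of the paper and statement of the results}

Section \ref{prelim} contains two lemmas on pairs of minimizers. In Section \ref{crossings} they yield the following substitute for Aubry's single crossing lemma.

\begin{crossing}
Every pair $x,y\in\M$ is ordered, transversal or wild.
\end{crossing}

In Section \ref{final} we apply this to a minimizer and its translates, and obtain the main result.

\begin{dichotomy}
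Every $x\in\M$ satisfies exactly one of the following.
\begin{itemize}
\item The sequence $x$ is Birkhoff.
\item There are strictly monotone sequences of integers $k_n,l_n$, with $|k_{n+1}-k_n|\le d$ and $|l_n-k_n|\le r$, such that for all $n\ge0$
\begin{equation}\label{main}
(x_{k_n+1}-x_{k_n})(x_{l_n}-x_{l_n+1})\ge2^n,\quad\text{with both factors positive.}
\end{equation}
In particular, for all $n\ge0$,
$$(x_{k_n+1}-x_{k_n}+1)(x_{l_n}-x_{l_n+1}+1)\ge2^n,$$
and at least one of $x_{k_n+1}-x_{k_n}$ and $x_{l_n}-x_{l_n+1}$ is $\ge2^{n/2}$.
\end{itemize}
\end{dichotomy}

This contains the Dichotomy Theorem of \cite{MR}, since our $d=\lceil4K^2\lambda^{-2}\rceil+2r$ is smaller than the constant $6r\lceil24K^2(2r+1)r^2\lambda^{-2}\rceil+4r$ used there.

\section{Preliminaries}\label{prelim}

In this section and the next, $x,y\in\M$ and $u:=y-x$. We write $u^\pm:=\max\{\pm u,0\}$.

\subsection{Strong ordering}

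\begin{lemma}\label{harnack}
For every $i\in\Z$,
$$\sum_{j\sim i}u_j^+\le2\kappa|u_i|+\kappa\sum_{j\sim i}u_j^-.$$
In particular, if $u\ge0$, then $u$ vanishes either everywhere or nowhere.
\end{lemma}

\begin{proof}
Subtract (\ref{rr}) for $x$ from (\ref{rr}) for $y$. The mean value theorem gives $\sum_{j\sim i}c_{ij}u_j=c_iu_i$ with $\lambda\le c_{ij}\le K$ and $|c_i|\le2K$, and the inequality follows. If $u\ge0$ and $u_i=0$, it forces $u_{i\pm1}=0$.
\end{proof}

\subsection{Minimum-maximum principle with boundary terms}

\begin{definition}
Let $U_i^\pm:=u_i^\pm+\dots+u_{i+r}^\pm$. The \emph{crossing energy} $e_i$ and the \emph{boundary energies} $P_i$ and $N_i$ are
$$e_i:=U_i^+U_i^-,\qquad P_i:=U_{i-r}^+U_i^+,\qquad N_i:=U_{i-r}^-U_i^-.$$
\end{definition}

Interchanging $x$ and $y$ fixes $e$ and interchanges $P$ and $N$. Regrouping four factors gives the identity on which the proof rests:
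\begin{equation}\label{product}
P_iN_i=e_{i-r}\,e_i.
\end{equation}

\begin{lemma}\label{minmax}
The following statements hold, and so do those with $N$ in place of $P$.
\begin{enumerate}
\item[(i)] If $b\ge a+r$, then $\sum_{k=a}^{b-r}e_k\le\kappa(P_a+P_b)$.
\item[(ii)] If $\liminf P_i=0$ at both ends, then the pair $x,y$ is ordered.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v:=u^+$ on $[a,b]$ and $v:=0$ elsewhere. Passing from $x,y$ to $x+v,y-v$ exchanges the values of $x$ and $y$ on $A:=\{i\in[a,b]\mid u_i>0\}$. Only bonds with exactly one site in $A$ contribute to the total change of energy, so (\ref{rectangle}) gives
$$\Delta(x,v)+\Delta(y,-v)=\sum_{i\in A,\ j\notin A,\ i\sim j}\gamma_{ij}u_iu_j,\qquad \lambda\le\gamma_{ij}\le K/r.$$
The terms with $j>b$ have $i\in[b-r,b]$ and $j\in[b,b+r]$, so their sum is at most $\frac KrP_b$. Likewise, the terms with $j<a$ sum to at most $\frac KrP_a$. In the remaining terms $u_j=-u_j^-$. Therefore
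\begin{equation}\label{exchange}
\Delta(x,v)+\Delta(y,-v)+\lambda\sum_{i,j\in[a,b],\ i\sim j}u_i^+u_j^-\le\frac Kr(P_a+P_b).
\end{equation}
All three summands on the left are nonnegative.

(i) Because $u_i^+u_i^-=0$, the energy $e_k$ is the sum of $u_i^+u_j^-$ over distinct $i,j\in[k,k+r]$. Any such pair is a bond, and it lies in at most $r$ of the intervals $[k,k+r]$. So (i) follows from (\ref{exchange}).

(ii) Let $M:=\max\{x,y\}=x+u^+$, and let $w$ be finitely supported. Take $a,b$ such that $[a+r,b-r]$ contains the support of $w$. Since $M=x+v$ on $[a,b]$, minimality of $x$ and (\ref{exchange}) give
$$\Delta(M,w)=\Delta(x+v,w)=\Delta(x,v+w)-\Delta(x,v)\ge-\frac Kr(P_a+P_b).$$
By hypothesis we can make $P_a+P_b$ arbitrarily small, so $M\in\M$. By Lemma \ref{harnack} for the pair $x,M$, the sequence $u^+$ vanishes everywhere or nowhere. In both cases $x,y$ is ordered.
\end{proof}

\section{Crossings of two minimizers}\label{crossings}

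The idea is as follows. If the total crossing energy is infinite, then both boundary energies must be large, and (\ref{product}) turns this into still more crossing energy. If it is finite, then (\ref{product}) allows only one sign of $u$ to persist at each end.

\begin{proof}[Proof of the Crossing Theorem]\leavevmode

\textbf{Case 1: $\sum_{i\in\Z}e_i=\infty$.} We show that the pair is wild. Reflecting $\Z$ replaces $f_j(\nu,\mu)$ by $f_j(\mu,\nu)$ and $e_i$ by $e_{-i-r}$, and preserves the hypotheses. So we may assume that $E_i:=e_0+\dots+e_i\to\infty$ as $i\to+\infty$.

Apply Lemma \ref{minmax}(i) with $a=0$ and $b=i+r$. As $P_0$ and $N_0$ are fixed, we find for all large $i$ that
$$0<E_i\le2\kappa P_{i+r}\qquad\text{and}\qquad 0<E_i\le2\kappa N_{i+r}.$$
In particular, both $u^+$ and $u^-$ are unbounded near $+\infty$. Multiplying the two inequalities and using (\ref{product}), we obtain
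$$E_i^2\le4\kappa^2e_ie_{i+r}\le mE_ie_{i+r}.$$
Thus $e_{i+r}\ge E_i/m$ for all large $i$, say for $i\ge i_0$. Since $E$ is nondecreasing, for these $i$ we have
$$E_{i+r+m}\ge E_i+\sum_{j=1}^me_{i+j+r}\ge2E_i.$$
Increase $i_0$ until $E_{i_0}\ge m(r+1)^2$, and put $i_n:=i_0+n(r+m)$. Then
$$e_{i_n+r}\ge E_{i_n}/m\ge(r+1)^2\,2^n.$$
The left side is the sum of the $(r+1)^2$ products $u_k^+u_l^-$ with $k,l\in[i_n+r,i_n+2r]$. Hence this interval contains $k_n,l_n$ with $u_{k_n}^+u_{l_n}^-\ge2^n$. Clearly $|l_n-k_n|\le r$, while $k_{n+1}-k_n$ and $l_{n+1}-l_n$ lie between $m$ and $m+2r=d$.

\medskip
\textbf{Case 2: $\sum_{i\in\Z}e_i<\infty$.} We assume that the pair is not ordered and show that it is transversal. By Lemma \ref{minmax}(ii), there are an $\varepsilon>0$ and an end near which $P_i\ge\varepsilon^2$. Let $i$ tend to this end. Then $e_i\to0$, so $N_i\to0$ by (\ref{product}). Since $N_i\ge(u_i^-)^2$, also $u_i^-\to0$. Now Lemma \ref{harnack} gives
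$$\varepsilon\le\sqrt{P_i}\le u_i^++\sum_{j\sim i}u_j^+\le(1+2\kappa)u_i+o(1).$$
So $\liminf u_i>0$ at this end. Interchanging $x$ and $y$, we find an end at which $\limsup u_i<0$, and this must be the other one.
\end{proof}

\begin{remark}
If $u$ changes sign infinitely often, then the pair is neither ordered nor transversal, so it is wild. This recovers Theorem B of \cite{MR}.
\end{remark}

\section{The dichotomy theorem}\label{final}

\begin{proof}[Proof of the Dichotomy Theorem]
The difference of the minimizers $\tau_{-1,0}x$ and $x$ is the sequence of increments $x_{i+1}-x_i$. Under (\ref{main}) it takes both signs, so the two alternatives exclude each other. If the pair $x,\tau_{-1,0}x$ is wild, then the second alternative holds. Otherwise, by the Crossing Theorem, this pair is ordered or transversal, so that \emph{$x$ is monotone near each end}. We show that $x$ is then Birkhoff.

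The pair $x,\tau_{0,l}x$ is always ordered, and $x,\tau_{k,l}x$ is ordered if and only if $x,\tau_{-k,-l}x$ is. It therefore suffices to consider $y=\tau_{-p,-q}x$ with $p\ge1$, for which
$$u_i:=y_i-x_i=x_{i+p}-x_i-q.$$
By the Crossing Theorem we have to rule out two possibilities.

\emph{The pair $x,y$ is not wild.} Near each end, monotonicity of $x$ gives $u\ge-q$ throughout or $u\le-q$ throughout. So there is no end at which $u$ is unbounded both above and below.

\emph{The pair $x,y$ is not transversal.} Take $z$ from Lemma \ref{periodic} and put $w:=x-z$, so that $w_{i+p}-w_i=u_i$. Suppose that $u\ge\delta>0$ near $+\infty$ and $u\le-\delta$ near $-\infty$. Summing along each residue class modulo $p$ shows that $w_i\to+\infty$ at both ends. After adding an integer to $z$, we may assume that $w_0<0$. Then the pair of minimizers $z,x$ is not ordered. It is not transversal or wild either, because $w>0$ near both ends. This contradicts the Crossing Theorem. If the signs of $u$ at the two ends are the other way round, then $w_i\to-\infty$ at both ends, and arranging $w_0>0$ gives the same contradiction.

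Hence $x,y$ is ordered, and $x$ is Birkhoff.
\end{proof}

\begin{remark}
For any integer $s$, the proof can start from $\tau_{-1,-s}x$ instead of $\tau_{-1,0}x$, since monotonicity of $x_i-si$ near an end also bounds $u$ on one side there. So if $x\in\M$ is not Birkhoff, then the pair $x,\tau_{-1,-s}x$ is wild for every $s\in\Z$. The proof in \cite{MR} works with $s=1$.
\end{remark}

\end{document}
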